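\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Quest}[Thm]{Question}
\newtheorem{Claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Exact Bounds for Saturated Graphs of Prescribed Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $K_p$-saturated if it is maximal subject to having no clique of order $p$. For large $n$, the least size of such a graph with $n$ vertices and minimum degree $t$ is $tn-c(t,p)$. Let $k=t-p+3$ be large. We prove that the vertices of degree at most $t$ in a $K_p$-saturated graph of order at least $t+2$ span at most $2\binom{2k-4}{k-2}$ edges, and that these edges cover at most $\binom{2k-2}{k-1}$ vertices. Both bounds are attained, so this determines exactly a function studied by Pikhurko and Calbet. We then establish the value of $c(t,p)$ suggested by Calbet, and find all extremal graphs, within the class of graphs having at most $(4/3)^k$ non-conical vertices of degree greater than $t$. With no such restriction, we confirm Day's suggestion that extremal graphs have a conical vertex whenever $p$ is large and $t\le p^2/5$.
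\end{abstract}

\textit{2020} Mathematics subject classification: 05C35, 05D05

\section{Introduction}

A graph $G$ is $K_p$-saturated if it has no copy of $K_p$, while joining any two non-adjacent vertices produces one. Erd\H{o}s, Hajnal and Moon \cite{EHM} found the least number of edges in such a graph of given order. Their extremal graph has minimum degree $p-2$, which led Duffus and Hanson \cite{DH} to ask what happens for larger minimum degree. Let sat$_t(n,p)$ be the least number of edges in a $K_p$-saturated graph of order $n$ with minimum degree at least $t$, and let Sat$_t(n,p)$ be the set of graphs attaining it. Duffus and Hanson obtained the values $2n-5$ and $3n-15$ for $p=3$ and $t=2,3$. Day \cite{Day} proved a conjecture of Bollob\'as by showing that
\[
\text{sat}_t(n,p)=tn-c(t,p)
\]
for all large $n$, where $c(t,p)$ does not depend on $n$.

Day raised two further problems. One is to determine $c(t,p)$. The other is to decide whether, for $p\ge4$ and large $n$, every graph in Sat$_t(n,p)$ has a \textit{conical} vertex, meaning one adjacent to all the others. Throughout the paper we write
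\[
q=p-3,\qquad k=t-q,\qquad M=2\binom{2k-4}{k-2},\qquad \beta=\binom{2k-2}{k-1}=2M\Big(1-\frac1{2k-2}\Big).
\]

Calbet \cite{Cal} proved that $c(t,p)$ has order $4^t/\sqrt t$ for fixed $p$. His best lower bound comes from the following graphs. Take an independent set $X$ of size $2k-4$ and, for each $A\subseteq X$ of size $k-2$, a class $V_A$ of new vertices, with $\min\{|V_A|,|V_{X\setminus A}|\}=2$. Join $V_A$ completely to $A$ and to $V_{X\setminus A}$, and then add $q$ conical vertices. We denote the resulting family by $\mathcal G(t,p)$. For $k\ge4$ its members are $K_p$-saturated, have minimum degree $t$, and have $tn-c^*(t,p)$ edges, where
\[
c^*(t,p)=M+2k(k-2)+qt-\binom q2 .
\]
Calbet suggested that $c(t,3)=c^*(t,3)$ for large $t$, and conjectured that Day's second problem has a positive answer. Together these would give $c(t,p)=c^*(t,p)$ for large $k$.

The term $M$ counts edges between vertices of minimum degree. Indeed, if $G$ has vertex set $V$ and minimum degree $t$, and $T$ is its set of vertices of degree $t$, then
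\begin{equation}\label{basic}
tn-e(G)=e(T)+t|V\setminus T|-e(V\setminus T),
\end{equation}
where $e(S)$ is the number of edges inside $S$. Pikhurko \cite{Pik} showed that, in any $K_p$-saturated graph, boundedly many vertices of degree at most $t$ have a neighbour of degree at most $t$. Calbet \cite{Cal} showed that the largest possible number $f(p,t)$ of these also has order $4^t/\sqrt t$ for fixed $p$. Our first result solves this problem exactly, both for vertices and for edges.

\begin{Thm}\label{Thm1}
There is an absolute constant $k_0$ such that the following holds whenever $p\ge3$ and $k\ge k_0$. Let $G$ be a $K_p$-saturated graph of order at least $t+2$, and let $T$ be its set of vertices of degree at most $t$. Then $G[T]$ has at most $2\binom{2k-4}{k-2}$ edges and at most $\binom{2k-2}{k-1}$ non-isolated vertices.
\end{Thm}

We prove Theorem \ref{Thm1} in Section 2. The smallest member of $\mathcal G(t,p)$ attains the first bound. The second is attained by another construction from \cite{Cal}, defined in the same way but with $|X|=2k-2$ and a single vertex for each subset of size $k-1$. Allowing also for graphs of order at most $t+1$, we get $f(p,t)=\max\{\beta,t+1\}$ for $k\ge k_0$.

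By (\ref{basic}), a graph with $tn-e(G)\ge(1+\varepsilon)M$ must have at least $\varepsilon M/t$ vertices of degree greater than $t$. When the number of such vertices is moderate we can say much more.

\begin{Thm}\label{Thm2}
There is an absolute constant $k_0$ such that the following holds whenever $p\ge3$ and $k\ge k_0$. Let $G$ be a $K_p$-saturated graph of order $n$ and minimum degree $t$, in which at most $(4/3)^k$ non-conical vertices have degree greater than $t$. Then
\[
e(G)\ge tn-c^*(t,p),
\]
with equality if and only if $G\in\mathcal G(t,p)$.
\end{Thm}

This is proved in Section 3. Equality occurs for every large $n$, since enlarging just one class $V_A$ leaves only $2k-2$ non-conical vertices of degree greater than $t$. We have not been able to remove the restriction on the degrees, so Theorem \ref{Thm2} does not determine $c(t,p)$ itself.

Our last result needs no such restriction. Hajnal \cite{Haj} proved that a $K_p$-saturated graph with no conical vertex has minimum degree at least $2(p-2)$, which settles Day's second problem for $t<2(p-2)$. The only other case we know to have been settled is $p=t=4$, by Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK}. In Section 4 we extend the linear range to a quadratic one.

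\begin{Thm}\label{Thm3}
Let $p$ be sufficiently large and let $p-2\le t\le p^2/5$. Then, for all sufficiently large $n$, every graph in $\mathrm{Sat}_t(n,p)$ has a conical vertex.
\end{Thm}

Thus the answer is positive for all but $O(N^{3/2})$ of the admissible pairs with $p,t\le N$.

The proofs rest on Bollob\'as's inequality \cite{Bol}. A \textit{set-pair system} is a family of pairs $(A_i,B_i)$ of finite sets such that $A_i\cap B_j=\emptyset$ precisely when $i=j$. In a random ordering of the elements, the events that all of $A_i$ precedes all of $B_i$ are disjoint, and so
\begin{equation}\label{bol}
\sum_i\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1.
\end{equation}
For Theorem \ref{Thm1} we order the vertices of large degree at random, discard some unlikely coincidences, and colour the vertices of small degree at random. A scheme of this kind is used by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS} to bound the ground set of a set-pair system. To treat $p\ge4$ we follow Calbet in applying Hajnal's ideas on maximum cliques to trim neighbourhoods. The new point here is that, when there is no conical vertex, all the trimming can be done on one side of a pair. This unbalances the binomial coefficients in (\ref{bol}), and our estimates are accurate enough to detect the resulting loss.

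\section{Proof of Theorem \ref{Thm1}}

For a graph $G$ on vertex set $V$, we write $N(v)$ for the neighbourhood of $v$, and put $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$. A \textit{non-neighbour} of $v$ is a vertex outside $N(v)\cup\{v\}$. We write $\ker(S)$ for the intersection of the maximum cliques of $G[S]$. In a $K_p$-saturated graph, the common neighbourhood of two distinct vertices contains a $K_{q+1}$ if and only if they are non-adjacent.

We begin with a form of Hajnal's clique lemma \cite{Haj}.

\begin{Lemma}\label{kernel}
If $S\subseteq Z$ is a clique, then at least $|S\setminus\ker(Z)|$ vertices of $Z$ have a non-neighbour in $S$ but none in $S\cap\ker(Z)$.
\end{Lemma}

\begin{proof}
We use induction on $|S|$. We may assume that some maximum clique $K$ of $G[Z]$ does not contain $S$. Let $Y$ be the set of vertices of $K$ with a non-neighbour in $S$. Since $(K\setminus Y)\cup S$ is a clique, $|Y|\ge|S\setminus K|$. No vertex of $Y$ has a non-neighbour in $S\cap K$, so the induction hypothesis for $S\cap K$ supplies $|(S\cap K)\setminus\ker(Z)|$ further vertices.
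\end{proof}

\begin{Lemma}\label{trim}
Let $p\ge4$ and let $G$ be $K_p$-saturated with no conical vertex. Suppose that $Z\subseteq N(v)$ contains a $K_{q+1}$ and that no vertex of $N(v)\setminus Z$ has a non-neighbour in $\ker(Z)$. Then every maximal $K_{q+1}$-free subset $P$ of $Z$ has $|P|\ge2q$.
\end{Lemma}

\begin{proof}
Every vertex of the non-empty set $Z\setminus P$ is completely joined to a $q$-clique in $P$. Let $S_0$ be a $q$-clique in $P$, let $(Z_1,Z_2,Z_3,Z_4)=(P,Z,N(v),V)$, and put $S_i=S_{i-1}\cap\ker(Z_i)$. Every vertex $c$ has a non-neighbour $y$, and $y$ together with a $K_{q+1}$ in $N(c)\cap N(y)$ forms a maximum clique of $G$ avoiding $c$. Hence $S_4=\emptyset$.

Let $Y_i$ be the set of vertices of $Z_i$ with a non-neighbour in $S_{i-1}$ but none in $S_i$. The sets $S_0,Y_1,\dots,Y_4$ are disjoint, and $\sum|Y_i|\ge q$ by Lemma \ref{kernel}. So it is enough to show that every $Y_i$ lies in $P$. Each vertex outside $N(v)$ is completely joined to a maximum clique of $G[N(v)]$, and hence to $S_3$. Thus $Y_4\subseteq N(v)$. Vertices of $Y_3\cup Y_4$ have a non-neighbour in $S_2$, so they lie in $Z$ by hypothesis. Finally, vertices of $Y_2\cup Y_3\cup Y_4$ have a non-neighbour in $S_1\subseteq\ker(P)$, so they do not lie in $Z\setminus P$.
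\end{proof}

Call a $K_p$-saturated graph \textit{reduced} if $p=3$ or it has no conical vertex. If $p\ge4$ and $n\ge t+2$, then deleting a conical vertex and decreasing $p$ and $t$ by one preserves saturation, $k$ and $G[T]$. So Theorem \ref{Thm1} follows from the next statement. All asymptotic notation in this section refers to $k\to\infty$ and is uniform in $p$ and $G$.

\begin{Prop}\label{main}
Let $k$ be sufficiently large, let $G$ be a reduced $K_p$-saturated graph, and let $T$ be its set of vertices of degree at most $t$. Then $G[T]$ has at most $\beta$ non-isolated vertices. Moreover:
\begin{itemize}
\item[(i)] if $p\ge4$ then $e(T)\le\beta/2+O(k^6)$;
\item[(ii)] if $p=3$ and exactly $z$ components of $G[T]$ are $4$-cycles, then
\[
M-e(T)\ge\frac{M-4z}{2k-2}\ge0.
\]
\end{itemize}
\end{Prop}

\begin{proof}
We may assume that $T\ne\emptyset$. Then $t\le2k$, trivially if $p=3$ and by Hajnal's bound $t\ge2q+2$ otherwise. Say that two vertices of $T$ are \textit{near} if their distance in $G[T]$ is at most $2$, and put $A_v=N(v)\setminus T$ for $v\in T$. If $u$ and $v$ are not near then $A_u\cap A_v$ contains a $K_{q+1}$. The proposition is trivial if $|T|\le t^2+1$, so we may assume that every $A_v$ contains a $K_{q+1}$.

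Call $v\in T$ \textit{exceptional} if $p\ge4$ and some vertex of $\ker(A_v)$ has a non-neighbour in $T$. There are $O(k^3)$ exceptional vertices. To see this, fix $u_0\in T$, and fix a non-neighbour $y_c\in T$ of each $c\in A_{u_0}$ that has one. If $v$ is exceptional and not near $u_0$, then $\ker(A_v)\subseteq A_{u_0}$, so $y_c$ is defined for some $c\in\ker(A_v)$. As $c\notin A_{y_c}$, the vertex $v$ must be near $y_c$. We shall write $\eta$ for any error term that is $0$ if $p=3$ and is $O(k^6)$ otherwise.

An \textit{arc} $e=uv$ is an edge of $G[T]$ directed from its tail $u$ to its head $v$. Let $P_e$ be a maximal $K_{q+1}$-free subset of $A_v\cup(N(u)\cap N(v))$ containing $N(u)\cap N(v)$, and define
\[
L_e=A_u,\qquad R_e=A_v\setminus P_e,\qquad n_e=|N_T(u)\cup N_T(v)|.
\]
The sets $L_e$ and $R_e$ are disjoint and non-empty. If $v$ is not exceptional then $|P_e|\ge2q$ by Lemma \ref{trim}, and so
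\begin{equation}\label{sizes}
|R_e|\le k-q-|N_T(v)\setminus N(u)|,\qquad |L_e|+|R_e|\le2k-n_e.
\end{equation}
Any two arcs $e=uv$ and $e'=u'v'$ have the following property.
\begin{quote}
$(*)$ If $L_e\cap R_{e'}=\emptyset$ then $u\ne v'$, and either $u$ is adjacent to $v'$ or they have a common neighbour in $T\setminus N(u')$.
\end{quote}
Indeed, $u=v'$ would give $R_{e'}\subseteq L_e$. If $u$ and $v'$ are distinct and non-adjacent, then a $K_{q+1}$ in their common neighbourhood has a vertex $w\notin P_{e'}$. This vertex is not adjacent to $u'$, and it lies in $T$ since it is not in $L_e\cap R_{e'}$.

Give the vertices of $V\setminus T$ independent uniform labels from $[0,1]$. Let $E_e$ be the event that all labels in $L_e$ are smaller than all labels in $R_e$, so that
\[
\PP(E_e)=\binom{|L_e|+|R_e|}{|R_e|}^{-1}.
\]
If $E_e$ and $E_{e'}$ both hold then one of $L_e\cap R_{e'}$ and $L_{e'}\cap R_e$ is empty. By $(*)$, either $u$ is near $v'$ or $u'$ is near $v$; we call arcs with this last property \textit{linked}. In particular, events belonging to different components of $G[T]$ are disjoint. Property $(*)$ also shows that $E_{uv}$ and $E_{vu}$ are disjoint.

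Let $\Omega$ be the union of the events $E_e$ over all arcs in components of $G[T]$ that are not complete bipartite. The heart of the proof is that these components are inefficient.

\begin{Claim}\label{Claim1}
The components of $G[T]$ that are not complete bipartite have at most $(7/8+o(1))M\,\PP(\Omega)+\eta$ edges in total.
\end{Claim}

We first deduce the proposition. Complete bipartite components containing an exceptional vertex contribute $\eta$ edges, and we set them aside. In every other component $D\cong K_{a,b}$ with $a,b\ge1$, choose one edge $uv$ and put $\pi_D=\PP(E_{uv})+\PP(E_{vu})$. Then
\begin{equation}\label{total}
\PP(\Omega)+\sum_D\pi_D\le1.
\end{equation}
Writing $m(N)=\binom N{\lfloor N/2\rfloor}$, we have $\pi_D\ge2/m(2k-a-b)$ by (\ref{sizes}). Unless $a=b=2$, we also have
\[
ab\cdot m(2k-a-b)\le\beta.
\]
This is an equality for $a+b\le3$. It holds once $a+b$ exceeds an absolute constant, because $m(2k-a-b)\le(2/3)^{a+b-3}\beta$. In the finitely many other cases, the ratio of the two sides tends to $ab2^{2-a-b}\le3/4$.

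So $e(D)\le\beta\pi_D/2$ unless $D$ is a $4$-cycle, in which case $e(D)\le M\pi_D$. If $p\ge4$ then $e(D)\le\beta\pi_D/2$ for $4$-cycles too, since their arcs have $|R_e|\le k-3$, and $4\binom{2k-4}{k-3}\le\beta$. As $(7/8+o(1))M\le\beta/2$, Claim \ref{Claim1} and (\ref{total}) give (i). For $p=3$ they give $4z\le M$ and
\[
e(T)\le4z+\frac\beta2\Big(1-\frac{4z}M\Big),
\]
which is (ii).

Now we count vertices. A component with more than one edge has at most $3/2$ times as many vertices as edges, and $3M/2\le(1-1/k)\beta$. A component $D$ consisting of one edge has $2\le\beta\pi_D$. When $p\ge4$, (\ref{sizes}) improves this to $2\le\binom{2k-2}{k-2}\pi_D=(1-1/k)\beta\pi_D$. So the number of non-isolated vertices is at most $\beta$ if $p=3$, and at most $(1-1/k)\beta+O(k^6)\le\beta$ if $p\ge4$.

It remains to prove Claim \ref{Claim1}. From now on, all arcs lie in components that are not complete bipartite. Let $\lambda=(\log_2k)^2$, and call an arc $e$ \textit{irregular} if $\PP(E_e)>2^\lambda4^{-k}$. Each arc is linked to $O(k^3)$ arcs, so $\sum_e\PP(E_e)=O(k^3)\PP(\Omega)$. There are therefore $O(k^32^{-\lambda}4^k)\PP(\Omega)$ irregular arcs.

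Call an arc \textit{good} if no vertex near one of its ends is exceptional or is an end of an irregular arc. Since $M=(1+o(1))4^k/(8\sqrt{\pi k})$, all but $o(M)\PP(\Omega)+\eta$ arcs are good. Let $f$ be any arc whose head is near an end of a good arc. Then (\ref{sizes}) holds for $f$, and $\binom{|L_f|+|R_f|}{|R_f|}\ge2^{2k-\lambda}$. Consequently
\begin{equation}\label{regular}
n_f\le\lambda\qquad\text{and}\qquad|L_f|,|R_f|=(1+o(1))k.
\end{equation}
In particular, vertices near an end of a good arc have degree at most $\lambda$ in $G[T]$, so a good arc is linked to only $O(\lambda^3)$ arcs. Every good arc $e$ also satisfies
\begin{equation}\label{lower}
\PP(E_e)\ge\frac1{m(2k-n_e)}=(1+o(1))\frac{2^{n_e-2}}{2M}.
\end{equation}

We say that good arcs $e$ and $e'$ are \textit{compatible} if
\[
L_e\cap R_{e'}=L_{e'}\cap R_e=\emptyset\qquad\text{and}\qquad|L_e\cap L_{e'}|,\ |R_e\cap R_{e'}|\ge0.9k.
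\]

\begin{Claim}\label{Claim2}
If good arcs $e$ and $e'$ are not compatible, then $\PP(E_{e'}\mid E_e)=O(1/k)$.
\end{Claim}

\begin{Claim}\label{Claim3}
Every set $\mathcal E$ of pairwise compatible good arcs has $\sum_{e\in\mathcal E}2^{2-n_e}\le7/8$.
\end{Claim}

These two claims imply Claim \ref{Claim1}. For a good arc $e$, let $E_e^*$ be the event that $E_e$ holds and that $E_{e'}$ fails for every good arc $e'$ not compatible with $e$. Only linked arcs matter here, so Claim \ref{Claim2} gives $\PP(E_e^*)\ge(1-O(\lambda^3/k))\PP(E_e)$. For any labelling, the arcs $e$ for which $E_e^*$ holds are pairwise compatible. By (\ref{lower}) and Claim \ref{Claim3}, the number of good arcs is at most
\[
(1+o(1))\,2M\sum_{e\text{ good}}2^{2-n_e}\PP(E_e^*)\le(7/8+o(1))\,2M\,\PP(\Omega).
\]
Each edge gives two arcs, so Claim \ref{Claim1} follows.

To prove Claim \ref{Claim2} we consider two cases.

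\medskip
\noindent\textbf{Case 1:} $|L_e\cap L_{e'}|\ge0.9k$ and $|R_e\cap R_{e'}|\ge0.9k$.
\smallskip

Suppose that $x\in L_e\cap R_{e'}$. Given $E_e$, the order within $L_e$ is uniformly random, whereas $E_{e'}$ requires $x$ to follow all of $L_e\cap L_{e'}$. This has probability at most $1/(0.9k)$. The argument for $x\in L_{e'}\cap R_e$ is symmetric.

\medskip
\noindent\textbf{Case 2:} One of these two intersections has size less than $0.9k$.
\smallskip

By (\ref{regular}), we have $|L_e\cup L_{e'}|+|R_e\cup R_{e'}|\ge(2.1-o(1))k$. Let $I=[0.49,0.51]$. The probability that $E_e$ holds and the largest label in $L_e$ is outside $I$ equals
\[
\int_{[0,1]\setminus I}|L_e|\,\theta^{|L_e|-1}(1-\theta)^{|R_e|}\,d\theta\le0.2499^{(1-o(1))k},
\]
and likewise for $e'$. If both events hold and both of these largest labels are in $I$, then all labels in $L_e\cup L_{e'}$ are at most $0.51$ and all labels in $R_e\cup R_{e'}$ are at least $0.49$. This has probability at most $0.51^{(2.1-o(1))k}$, since a vertex in both unions contributes a factor $0.02<0.51^2$. As $0.51^{2.1}<1/4$ and $\PP(E_e)\ge4^{-k}$, the conditional probability is exponentially small. This proves Claim \ref{Claim2}.

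\medskip

We turn to Claim \ref{Claim3}. Let $S$ and $S'$ be the sets of tails and heads of arcs in $\mathcal E$. They are disjoint by $(*)$. Each of them is also independent. For if $x$ and $y$ are two tails or two heads, then $|A_x\cap A_y|\ge0.9k$, while $|A_y|=(1+o(1))k$ by (\ref{regular}). An arc $xy$ would thus have $|R_{xy}|\le|A_y\setminus A_x|\le(0.1+o(1))k$, contrary to (\ref{regular}). So $J=G[S\cup S']$ is bipartite with parts $S$ and $S'$.

Colour each vertex of $Z=T\setminus(S\cup S')$ red or blue, independently and uniformly. For $e=uv\in\mathcal E$ put
\[
X_e=N_Z(u),\qquad Y_e=N_Z(v)\setminus N(u),
\]
and say that $e$ \textit{survives} if $X_e$ is entirely red and $Y_e$ is entirely blue. Since $n_e=|X_e|+|Y_e|+d_J(u)+d_J(v)$, the sum in Claim \ref{Claim3} is the expectation of
\[
W=\sum_{uv\text{ survives}}2^{2-d_J(u)-d_J(v)}.
\]
Let $e=uv$ and $e'=u'v'$ be in $\mathcal E$. Every common neighbour of $u$ and $v'$ in $T$ lies in $Z$, so $(*)$ gives
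\begin{equation}\label{local}
X_e\cap Y_{e'}\ne\emptyset\quad\text{whenever $u$ and $v'$ are non-adjacent.}
\end{equation}
Hence every tail of a surviving arc is adjacent to every head of a surviving arc. If there are $a$ such tails and $b$ such heads, then $W\le ab2^{2-a-b}\le1$.

Suppose that $W>3/4$. Then $a,b\le2$. Furthermore, all $ab$ arcs between these tails and heads belong to $\mathcal E$ and survive, and none of these vertices has another neighbour in $J$, as either failure would cost at least $1/4$. So the surviving arcs make up an entire complete bipartite component of $J$.

Consider the components $D$ of $J$ that can arise in this way. None of them is a component of $G[T]$, since our arcs lie in components of $G[T]$ that are not complete bipartite. We can therefore choose in each $D$ an arc $e$ with $X_e\cup Y_e\ne\emptyset$. By (\ref{local}), the chosen pairs $(X_e,Y_e)$ form a set-pair system. Since $\binom Nj\le2^{N-1}$ for $N\ge1$, inequality (\ref{bol}) gives
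\[
\PP(W>3/4)\le\sum_{e\text{ chosen}}2^{-|X_e|-|Y_e|}\le\frac12.
\]
So the expectation of $W$ is at most $7/8$. This proves Claim \ref{Claim3}, and with it the proposition and Theorem \ref{Thm1}.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

We need to know that a set-pair system of almost the largest possible size lives almost entirely on one ground set. A crude bound is enough.

\begin{Lemma}\label{stable}
Let $s$ be large and let $Q=\binom{2s}s$. Consider a set-pair system of $Q-r$ pairs $(A_i,B_i)$ of $s$-sets, where $r\le s^{-5}Q$. Then there is a set $X$ such that $A_i\cup B_i=X$ for all but $O(s^4r)$ indices $i$.
\end{Lemma}

\begin{proof}
Give the elements independent uniform labels from $[0,1]$, order them by their labels, and let $E_i$ be the event $A_i<B_i$. The probability that no $E_i$ holds is $r/Q$. Call a triple $(i,x,y)$ with $x\in A_i$ and $y\in B_i$ \textit{missing} if the pair $(A',B')$ obtained from $(A_i,B_i)$ by exchanging $x$ and $y$ is not in the system. To such a triple we attach the event
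\[
F:\qquad A_i\setminus\{x\}<y<x<B_i\setminus\{y\},
\]
which has probability $1/(s^2Q)$.

We claim that, given $F$, the probability that no $E_j$ holds is bounded away from zero. Let $\alpha<\gamma$ be the labels of $y$ and $x$. They are the two middle values of $2s$ uniform samples. So, with probability bounded away from zero, $0.4\le\alpha\le0.6$ and $\gamma-\alpha\le1/(20s)$. Fix such labels on $U=A_i\cup B_i$.

If $E_j$ holds then $j\ne i$, so $A_j$ meets $B_i$ and $B_j$ meets $A_i$. This forces $y\in A_j$ and $x\in B_j$, and hence $A_j\cap U\subseteq A'$ and $B_j\cap U\subseteq B'$. For the indices $j$ with these four properties, the pairs $(A_j\setminus U,B_j\setminus U)$ form a set-pair system. None of them is $(\emptyset,\emptyset)$, because the triple is missing.

Given that $A_j\setminus U<B_j\setminus U$, the unordered labels of these at most $2s$ elements are still independent uniform samples. For $E_j$ to hold, either one of them lies in $(\alpha,\gamma)$ or exactly $|A_j\setminus U|$ of them lie below $\alpha$. These possibilities have probability at most $0.1$ and $\max\{\alpha,1-\alpha\}\le0.6$ respectively. By (\ref{bol}), the probability that some $E_j$ holds is at most $0.7$, which proves the claim.

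Next, any labelling lies in at most $(s+1)^2$ of the events $F$. For a given labelling, $i$ determines $x$ and $y$. Suppose the events of $(i,x,y)$ and $(i',x',y')$ both hold, with $i\ne i'$. If $x\le x'$ then $A_i\cap B_{i'}\subseteq\{y'\}$, so $y'\in A_i$. Similarly, if $y\ge y'$ then $x'\in B_i$. Taking the triples with the earliest $x$ and with the latest $y$, we see that there are at most $s+1$ possibilities for each of $y'$ and $x'$. Also $(x,y)\ne(x',y')$, as $y\notin A_i$. It follows that the number of missing triples is $O(s^4r)$.

For a set $U$ of size $2s$, let $\mathcal F_U=\{A_i:A_i\cup B_i=U\}$. The missing triples with $A_i\cup B_i=U$ correspond to the edges leaving $\mathcal F_U$ in the Johnson graph on the $s$-subsets of $U$. The least positive Laplacian eigenvalue of this connected graph is $2s$ (see \cite{BH}), so the number of such edges is at least $2s|\mathcal F_U|(Q-|\mathcal F_U|)/Q$. Hence
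\[
\sum_U\min\{|\mathcal F_U|,\,Q-|\mathcal F_U|\}=O(s^4r)=o(Q).
\]
Since $\sum_U|\mathcal F_U|=Q-r$, some $X$ has $|\mathcal F_X|>Q/2$, and then $Q-|\mathcal F_X|=O(s^4r)$.
\end{proof}

For $S\subseteq V$ we now write $\Phi(S)=t|S|-e(S)$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose that $\Phi(V)\ge c^*(t,p)$. It is enough to show that $G\in\mathcal G(t,p)$. If $p\ge4$, then deleting a conical vertex and decreasing $p$ and $t$ by one preserves the hypotheses, and decreases both $\Phi(V)$ and $c^*(t,p)$ by $t$. So we may assume that $G$ is reduced. Then $t\le2k$, and $G$ has no conical vertex even when $p=3$, since it is not a star. Thus $h=|V\setminus T|\le(4/3)^k$, where $T$ is the set of vertices of degree $t$.

By (\ref{basic}) we have $e(T)\ge M-th$. As $M-\beta/2=M/(2k-2)$, Proposition \ref{main}(i) shows that $p=3$. Put $s=t-2$. By Proposition \ref{main}(ii), the number $z$ of $4$-cycle components of $G[T]$ satisfies
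\[
2z\ge\binom{2s}s-t^2h.
\]

Choose an edge $uv$ in each of these $4$-cycles. With $A_v=N(v)\setminus T$ as before, the pairs $(A_u,A_v)$ and $(A_v,A_u)$ form a set-pair system of $s$-sets. By Lemma \ref{stable}, the union $A_u\cup A_v$ is the same set $X$ for all but $O(s^6h)$ of the chosen edges. Now apply the lemma twice more, first after replacing half of the chosen edges by the opposite edges of their $4$-cycles, and then after replacing all of them. Consecutive choices agree on about $z/2$ edges, so we get the same set $X$ each time.

It follows that all but $O(s^6h)$ of the $4$-cycles have $A_v\subseteq X$ for each of their four vertices. Call these $4$-cycles \textit{standard}, and call an $s$-subset of $X$ \textit{used} if it equals $A_u$ for a vertex $u$ of a standard $4$-cycle. Each standard $4$-cycle uses two complementary sets, and different ones use different sets. As $\binom{13s/12}s\ge1.34^s$ for large $s$, the number of unused $s$-sets is
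\begin{equation}\label{unused}
O(s^6h)<\binom{13s/12}s.
\end{equation}

Let $y\notin X$ lie in no standard $4$-cycle. Then $y$ has no neighbour in a standard $4$-cycle, but has a common neighbour with each vertex of one. So $N_X(y)$ meets every used set. By (\ref{unused}) we get $|X\setminus N(y)|\le13s/12$, that is, $d_X(y)\ge11s/12$. This last inequality also holds for vertices of standard $4$-cycles. Hence no three vertices outside $X$ have pairwise disjoint neighbourhoods in $X$. Since $G$ is $K_3$-saturated, we deduce that
\begin{equation}\label{kneser}
\text{$y,y'\notin X$ are adjacent if and only if $N_X(y)\cap N_X(y')=\emptyset$.}
\end{equation}

For $y\notin X$ put $a(y)=t-d_X(y)$, and fix an ordering of $V\setminus X$ along which $a$ is non-increasing. Let each $y$ with $a(y)>0$ select its first $a(y)$ neighbours outside $X$, which is possible because $y$ has degree at least $t$. By (\ref{kneser}), vertices with the same neighbourhood in $X$ make the same selection. Call an edge \textit{double} if its ends select each other. If there are $d$ double edges, then
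\begin{equation}\label{double}
\Phi(V)=2ts-e(X)+\sum_{y\notin X}a(y)-e(V\setminus X)\le2ts+d.
\end{equation}

Let $\mathcal D$ be the family of $s$-subsets of $X$ that are disjoint from $N_X(y)$ for some $y$ with $a(y)\ge3$. All its members are unused. We count two kinds of double edges.

\medskip
\noindent\textbf{Case 1:} Both ends have $a\le2$.
\smallskip

The neighbourhoods of the two ends in $X$ are then complementary $s$-sets. Each complementary pair accounts for at most four double edges. If one of the two sets is in $\mathcal D$, then the vertices with that neighbourhood spend a selection on a vertex with $a\ge3$, and the pair accounts for at most two. So there are at most $M-|\mathcal D|$ edges of this kind.

\medskip
\noindent\textbf{Case 2:} The larger value of $a$ at the two ends is $i+2$, where $i\ge1$.
\smallskip

Each set $N_X(y)$ with $a(y)=i+2$ accounts for at most $(i+2)^2$ such edges. Its complement in $X$ has size $s+i$, and all $s$-subsets of this complement lie in $\mathcal D$. Suppose there are $\binom x{s+i}$ such sets, with $x\ge s+i$ real. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov} gives $\binom xs\le|\mathcal D|$. So $x\le13s/12$ by (\ref{unused}), and
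\[
\binom x{s+i}\le\Big(\frac{x-s}s\Big)^i\binom xs\le12^{-i}|\mathcal D|.
\]

\medskip

Since $\sum_{i\ge1}(i+2)^212^{-i}<0.9$, we have $d\le M-|\mathcal D|/10$. But $\Phi(V)\ge c^*(t,3)=2ts+M$. Hence $\mathcal D=\emptyset$ and equality holds in (\ref{double}). Thus $X$ is independent and $0\le a(y)\le2$ for all $y\notin X$.

By (\ref{kneser}), a vertex $y$ with $a(y)<2$ would have all its neighbours in $X$, and so would have no common neighbour with a vertex of $X\setminus N(y)$. So every vertex outside $X$ lies in one of the classes $V_A=\{y\notin X:N_X(y)=A\}$ with $|A|=s$. Two complementary classes, of sizes $\mu$ and $\nu$, contribute $4-(\mu-2)(\nu-2)$ to $\Phi(V)-2ts$. By the degree condition, either $\mu=\nu=0$ or $\mu,\nu\ge2$. So each contribution is at most $4$, and all must equal $4$. This means that $\min\{\mu,\nu\}=2$ for every pair, and so $G\in\mathcal G(t,3)$.
\end{proof}

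\section{Proof of Theorem \ref{Thm3}}

Here we build up the vertex set in steps, as in \cite{Day} and \cite{Cal}. Like Calbet, we count the steps with Frankl's theorem \cite{Fra}: if $|A_i|\le a$, $|B_i|\le b$ and $A_i\cap B_i=\emptyset$ for $1\le i\le m$, and $A_i\cap B_j\ne\emptyset$ for $i<j$, then $m\le\binom{a+b}b$.

\begin{proof}[Proof of Theorem \ref{Thm3}]
Suppose that $G\in\mathrm{Sat}_t(n,p)$ has no conical vertex. For large $n$ its minimum degree is exactly $t$ (see \cite{Day}). Hajnal's bound therefore gives $k\ge q+2$, so $k$ is large and $t\le2k$. Comparison with $\mathcal G(t,p)$ gives $\Phi(V)\ge M$. We shall prove that
\begin{equation}\label{skew}
\Phi(V)\le2\binom{2k+2}{k+1+q}+O(k^4).
\end{equation}
This is a contradiction for large $p$. Indeed,
\[
2\binom{2k+2}{k+1+q}=2\binom{2k+2}{k+1}\prod_{i=1}^q\Big(1-\frac q{k+1+i}\Big)\le64M e^{-q^2/(t+1)},
\]
and $q^2/(t+1)\ge5-o(1)$, while $64e^{-5}<1/2$.

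We grow a set $R$, starting from $R=\emptyset$. Write $W=V\setminus R$ and $g(v)=t-d_R(v)$. Whenever some $v\in W$ has $g(v)\le0$, we move it into $R$, which does not increase $\Phi(R)$. When there is no such vertex, we look for a vertex $u\in W$ that is \textit{light}, meaning that $d_W(u)<2g(u)$. If there is none we stop, and then
\[
\Phi(V)-\Phi(R)=\sum_{v\in W}\big(g(v)-d_W(v)/2\big)\le0.
\]
Otherwise we perform a \textit{step}. Every $u\in W$ has $d_W(u)\ge g(u)\ge1$, so we can choose adjacent $u,v\in W$ with $u$ light and with $g(v)$ as large as possible. We move $u$ and $N_W(u)$ into $R$.

Let $u_i$ and $v_i$ be the vertices chosen in step $i$. Using the values just before that step, put
\[
a_i=g(u_i),\quad b_i=g(v_i),\quad A_i=N_R(u_i),\quad B_i=N_R(v_i),\quad N_i=N_W(u_i).
\]
Step $i$ increases $\Phi(R)$ by at most
\[
a_i+\sum_{w\in N_i}(g(w)-1)\le a_i+(2a_i-1)(b_i-1)\le2a_ib_i.
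\]
After it, all neighbours of $u_i$ are in $R$.

Suppose that $i<j$ and $b_i=b_j$. The quantity $d_W(u)-g(u)$ never changes and $g(u)$ never increases, so $u_j$ was already light at step $i$. By the choice of $v_i$, the value of $g(v_j)$ did not decrease during step $i$. So $v_j$ has no neighbour in $N_i$. Since $u_i$ and $v_j$ are non-adjacent, $A_i\cap B_j$ contains a $K_{q+1}$.

Let $P_i$ be a maximal $K_{q+1}$-free subset of $A_i$ containing $A_i\cap B_i$, and call step $i$ \textit{bad} if $|P_i|<2q$. The set $A_i\setminus P_i$ is disjoint from $B_i$, but meets $B_j$ whenever $j>i$ and $b_j=b_i$. So, by Frankl's theorem, at most $\binom{2k-a-b}{t-b}$ steps that are not bad have $(a_i,b_i)=(a,b)$, and for these steps $a\le t-2q$. We use the identity $\sum_{b\ge1}b\binom{N-b}r=\binom{N+1}{r+2}$ twice, with terms having $N-b<r$ omitted. It shows that these steps increase $\Phi(R)$ by a total of at most
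\[
\sum_{a=1}^{t-2q}\sum_{b=1}^t2ab\binom{2k-a-b}{t-b}=\sum_{a=1}^{t-2q}2a\binom{2k+1-a}{t-1}\le2\binom{2k+2}{t+1}.
\]

Any step increases $\Phi(R)$ by at most $2t^2$, so (\ref{skew}) will follow once we show that $O(t^2)$ steps are bad. Let $i>1$ be bad. As $u_1$ and $u_i$ are non-adjacent, $A_i\cap N(u_1)$ contains a $K_{q+1}$, and so $\ker(A_i)\subseteq N(u_1)$. By Lemma \ref{trim}, some $y_i\in N_i$ has a non-neighbour $c_i\in\ker(A_i)$. Since $u_1$ was light, there are fewer than $2t$ possibilities for $c_i$.

Suppose that $1<i<j$ are bad and $c_i=c_j$. The vertices $u_i$ and $y_j$ are non-adjacent, and a $K_{q+1}$ in their common neighbourhood avoids $c_i$. It is therefore not contained in $A_i$, so $y_j$ has a neighbour in $N_i$. The sets $N_i$ are disjoint, and $y_j$ has fewer than $t$ neighbours in $R$ just before step $j$. So each value of $c_i$ occurs at most $t$ times, as required.
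\end{proof}

The proof of Theorem \ref{Thm2} uses its degree restriction only to show, through (\ref{basic}), that $e(T)$ is close to $M$ after the conical vertices have been deleted. To determine $c(t,p)$ along these lines, one would also have to control graphs in which most of $tn-e(G)$ comes from vertices of degree greater than $t$. The first step would be to answer the following.

\begin{Quest}
Does every $K_3$-saturated graph of order $n$ and minimum degree at least $t$ have at least $tn-(2+o(1))\binom{2t-4}{t-2}$ edges, as $t\to\infty$?
\end{Quest}

\end{document}
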